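# The decorated Hopf link from the one-box Pieri rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Morton–Lukac formula for the Homfly polynomial of the Hopf link decorated by two arbitrary partitions. Both sides of the formula are symmetric matrices satisfying the same one-box recurrence, and an elementary lemma shows that such a matrix is determined by a single entry. The only skein computation is one crossing switch. Lukac's theorem that closed Hecke idempotents multiply like Schur functions, and the formula for the decorated unknot, are inputs to the earlier skein proofs. Here they are consequences.

## 1. Introduction

### 1.1 The theorem

We use the conventions of Morton and Lukac [ML] and work over the field $K=\mathbb Q(v,s)$, which contains their coefficient ring. Put
$$q=s^2,\qquad z=s-s^{-1},\qquad \delta=(v^{-1}-v)/z .$$
In the framed Homfly skein, a positive crossing minus a negative crossing is $z$ times the smoothing. A positive curl contributes $v^{-1}$, a trivial loop contributes $\delta$, and the empty diagram has value $1$.

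The skein of $n$-string tangles is the Hecke algebra $H_n$, generated by the elementary braids $\sigma_i$, with $\sigma_i-\sigma_i^{-1}=z$. An element $h\in H_n$ has a closure $\hat h$ in the skein $\mathcal C$ of the annulus, which is a commutative algebra under nesting of annuli. For a partition $\lambda$ of $n$, let $y_\lambda\in H_n$ be the Gyoja–Aiston idempotent [G, AM], and put $Q_\lambda=\hat y_\lambda$. Thus $Q_\emptyset=1$, and $Q_\square$ is the core of the annulus.

Write $\langle X,Y\rangle$ for the value of the positive Hopf link with zero-framed components decorated by $X,Y\in\mathcal C$. Put
$$\langle\lambda,\mu\rangle=\langle Q_\lambda,Q_\mu\rangle,\qquad \langle\lambda\rangle=\langle\lambda,\emptyset\rangle .$$

For a series $F=1+e_1t+e_2t^2+\cdots$, define $s_\mu(F)$ by writing the Schur function $s_\mu$ as a polynomial in the elementary symmetric functions and substituting the $e_i$. Let $c(x)=j-i$ be the content of the cell $x$ in row $i$ and column $j$. Define series with coefficients in $\mathbb Q(s)[v^{\pm1}]$ by
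$$F_\emptyset=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\frac{v^{-k}-v^k}{s^k-s^{-k}}\,t^k,\qquad 
F_\lambda=F_\emptyset\prod_{x\in\lambda}\frac{1+v^{-1}s^{2c(x)+1}t}{1+v^{-1}s^{2c(x)-1}t}. \tag{1}$$
Expanded in powers of $s$, the series $F_\emptyset$ is the product $\prod_{i\ge0}(1+vs^{2i+1}t)/(1+v^{-1}s^{2i+1}t)$ used in [ML].

The product over cells in (1) telescopes along any run of consecutive contents. Row $j$ has contents $1-j,\dots,\lambda_j-j$. If $\lambda=(a_1,\dots,a_d\mid b_1,\dots,b_d)$ in Frobenius notation, the $i$-th diagonal hook has contents $-b_i,\dots,a_i$. Hence
$$\frac{F_\lambda}{F_\emptyset}=\prod_{j=1}^{\ell(\lambda)}\frac{1+v^{-1}s^{2\lambda_j-2j+1}t}{1+v^{-1}s^{-2j+1}t}=\prod_{i=1}^{d}\frac{1+v^{-1}s^{2a_i+1}t}{1+v^{-1}s^{-2b_i-1}t}, \tag{2}$$
where $\ell(\lambda)$ is the number of parts of $\lambda$.

**Theorem (Morton–Lukac).** *For all partitions $\lambda$ and $\mu$,*
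$$\langle\lambda,\mu\rangle=s_\lambda(F_\emptyset)\,s_\mu(F_\lambda). \tag{3}$$
*Moreover:*

**(a)** *We have $\langle\lambda\rangle\ne0$, and the series $E_\lambda(t)=\langle\lambda\rangle^{-1}\sum_{r\ge0}\langle\lambda,(1^r)\rangle t^r$ equals $F_\lambda$. Thus*
$$E_\lambda(t)=E_\emptyset(t)\prod_{i=1}^{d}\frac{1+v^{-1}s^{2a_i+1}t}{1+v^{-1}s^{-2b_i-1}t},\qquad \langle\lambda,\mu\rangle=\langle\lambda\rangle\,s_\mu(E_\lambda).$$

**(b)** *For $N\ge\ell(\lambda),\ell(\mu)$, let $P_{\lambda\mu}=\det\big(q^{(\lambda_i+N-i)(\mu_j+N-j)}\big)_{1\le i,j\le N}$, a minor of the Vandermonde matrix $(q^{ij})$. Then*
$$\langle\lambda,\mu\rangle\big|_{v=s^{-N}}=s^{(1-N)(|\lambda|+|\mu|)}\,P_{\lambda\mu}/P_{\emptyset\emptyset}.$$
*If $\lambda$ or $\mu$ has more than $N$ parts, the specialisation is zero.*

This includes both main results of [ML]: the two-variable formula and the Vandermonde formula.

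### 1.2 Previous proofs

I know of three routes to the theorem.

1. **The original proof** [ML] starts from Lukac's theorem that the $Q_\lambda$ multiply like Schur functions [L], together with the framing factors and unknot values. It computes the pairing of a column with a row, and then passes to general partitions by two applications of the determinant formula for Schur polynomials.

2. **The Murphy operator proof** is the shortest earlier skein proof that I know. It is indicated in a remark in [ML]; see also [GW]. Morton [Mo, Theorems 3.9 and 3.10] expresses a meridian decorated by any power sum in terms of Jucys–Murphy elements. This takes a generating-function calculation with symmetrisers in an auxiliary skein algebra. One then applies the Jucys–Murphy eigenvalues, Lukac's theorem and the unknot values.

3. **The quantum group proof** evaluates the encircling operator on a highest weight vector; see [BK, §3.3]. That calculation is short, but it rests on the universal $R$-matrix, the characters of $U_q(sl_N)$-modules, and the identification of decoration by $Q_\lambda$ with colouring by an irreducible module.

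### 1.3 What is new

We show that the Hopf link invariants are determined by their symmetry and one recurrence. This reduces the theorem to the eigenvalue of a single *undecorated* meridian. In comparison with route 2, we need only the first power sum, and we need neither Lukac's theorem nor the unknot values. No quantum groups or framing factors are used.

Apart from the definition of the invariant, the proof uses just two pieces of textbook algebra. Write $\mu\nearrow\nu$ if $\nu$ is obtained from $\mu$ by adding one cell. Let $L_1=1$ and $L_{k+1}=\sigma_kL_k\sigma_k$ be the Jucys–Murphy braids.

**(H) The branching rule in Young's seminormal form.** The algebra $H_n$ is split semisimple over $K$, with simple modules $S^\nu$ for $|\nu|=n$. The idempotent $y_\nu$ is primitive, and $H_ny_\nu\cong S^\nu$. The restriction of $S^\nu$ to $H_{n-1}$ is $\bigoplus_{\mu\nearrow\nu}S^\mu$, and $L_n$ acts on the summand $S^\mu$ by $q^{c(x)}$, where $x$ is the cell $\nu/\mu$. See [W, R], or [B, §§1.3–1.4] with $a=1$ for our conventions.

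**(S) The one-box Pieri rule and the bialternant formula** [Mac, I.5 and I.3]:
$$s_\square s_\mu=\sum_{\nu:\,\mu\nearrow\nu}s_\nu,\qquad s_\mu(x_1,\dots,x_N)=\frac{\det(x_i^{\mu_j+N-j})}{\det(x_i^{N-j})}\quad(N\ge\ell(\mu)).$$
If $N<\ell(\mu)$, then $s_\mu(x_1,\dots,x_N)=0$.

Several ideas used below have precedents.

- The meridian identity (7) and the map $\psi_n$ are due to Morton [Mo]. We include their short proofs.
- Distinctness of the meridian eigenvalues is exploited in [Mo, L], and interpolation from $v=s^{-N}$ is used in [ML].
- Playing symmetry against a Pieri rule is familiar from Koornwinder's proof of duality for Macdonald polynomials [Mac, VI.6].
- Larger systems of skein recursions, obtained by counting holomorphic curves, are known to determine the Hopf link invariants [ELN] and the topological vertex [ELS]. The two-by-two elimination in Step 1 below is the same device as in the uniqueness proof of [ELS].

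## 2. A uniqueness lemma

Put
$$\varepsilon_\lambda=\delta+v^{-1}z\sum_{x\in\lambda}q^{c(x)} .$$
These scalars are pairwise distinct, because a partition is determined by the number of its cells on each diagonal. This is the only property of them used in this section.

Call a $K$-valued matrix $M$, indexed by all partitions, a *Pieri matrix* if for all $\lambda,\mu$
$$M(\lambda,\mu)=M(\mu,\lambda)\qquad\text{and}\qquad\sum_{\nu:\,\mu\nearrow\nu}M(\lambda,\nu)=\varepsilon_\lambda M(\lambda,\mu). \tag{4}$$
The recurrence says that the row $M_\lambda=M(\lambda,\cdot)$ lies in the $\varepsilon_\lambda$-eigenspace of the operator
$$(Uf)(\mu)=\sum_{\nu:\,\mu\nearrow\nu}f(\nu).$$

**Lemma 1.** *A Pieri matrix with $M(\emptyset,\emptyset)=0$ is zero.*

*Proof.* **Step 1: the row $u=M_\emptyset$ is zero.** Taking $\mu=\emptyset$ in (4) and using symmetry gives $M_\square(\lambda)=\varepsilon_\lambda u(\lambda)$. The recurrences for the rows $M_\emptyset$ and $M_\square$ therefore read
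$$\sum_{\nu:\,\mu\nearrow\nu}u(\nu)=\varepsilon_\emptyset\,u(\mu),\qquad \sum_{\nu:\,\mu\nearrow\nu}\varepsilon_\nu u(\nu)=\varepsilon_\square\varepsilon_\mu\,u(\mu). \tag{5}$$

Suppose $u\ne0$. Among the partitions of least size on which $u$ is nonzero, let $\kappa$ be the lexicographically greatest. By hypothesis $\kappa\neq\emptyset$. Remove the last cell of its last row, row $\ell$, to get $\mu$. Then $u(\mu)=0$.

Adding a cell to $\mu$ above row $\ell$ gives a partition lexicographically greater than $\kappa$, on which $u$ vanishes. Adding a cell in row $\ell$ gives $\kappa$. The only other possibility is to add a cell in row $\ell+1$, giving a partition $\kappa'$. So (5) becomes
$$u(\kappa)+u(\kappa')=0,\qquad \varepsilon_\kappa u(\kappa)+\varepsilon_{\kappa'}u(\kappa')=0,$$
where the $\kappa'$ terms are absent if $\kappa_\ell=1$. In either case $u(\kappa)=0$, since the $\varepsilon$'s are distinct. This is a contradiction.

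**Step 2: if $M_\mu=0$, then $M_\nu=0$ whenever $\mu\nearrow\nu$.** By (4), for every $\lambda$,
$$\sum_{\nu:\,\mu\nearrow\nu}M_\nu(\lambda)=\varepsilon_\lambda M_\mu(\lambda)=0 .$$
These rows $M_\nu$ thus sum to zero. They lie in distinct eigenspaces of $U$, so each of them is zero.

Every partition is reached from $\emptyset$ by adding cells, so $M=0$. ∎

It remains to check that each side of (3) is a Pieri matrix.

## 3. The link side

**Lemma 2.** *The matrix $\langle\lambda,\mu\rangle$ is a Pieri matrix.*

*Proof.* It is symmetric because an isotopy exchanges the two framed, oriented components of the Hopf link. To get the recurrence, we add one plain curve to the link and view it first as a parallel of one component, then as a meridian of the other.

*A parallel curve.* Closure is linear and satisfies $\widehat{gh}=\widehat{hg}$. By (H), $H_n$ is a product of matrix algebras, with one rank-one idempotent $y_\nu$ in each factor. Hence
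$$\hat h=\sum_{|\nu|=n}\operatorname{tr}(h\mid S^\nu)\,Q_\nu\qquad(h\in H_n).$$
Apply this to $y_\mu$ with one extra straight string. By the branching rule, its trace on $S^\nu$ is $1$ if $\mu\nearrow\nu$ and $0$ otherwise. So
$$Q_\mu Q_\square=\sum_{\nu:\,\mu\nearrow\nu}Q_\nu. \tag{6}$$

*A meridian.* For $Y\in\mathcal C$, let $\psi_n(Y)\in H_n$ consist of $n$ straight strings positively encircled by an annulus carrying $Y$. Sliding two nested annuli to different heights shows that $\psi_n(XY)=\psi_n(X)\psi_n(Y)$.

The plain meridian $T_n=\psi_n(Q_\square)$ is obtained by closing the last string of $L_{n+1}$. For $n\ge1$, switch one crossing:
$$L_{n+1}=\sigma_n^{-1}L_n\sigma_n+zL_n\sigma_n .$$
Now close the last string. In the first term the resulting loop pulls off string $n$, leaving $T_{n-1}$. In the second term $\sigma_n$ becomes a positive curl. Thus $T_n=T_{n-1}+v^{-1}zL_n$. Since $T_0=\delta$,
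$$T_n=\delta+v^{-1}z\,(L_1+\dots+L_n). \tag{7}$$
Let $n=|\lambda|$. By (H) and induction, $L_1+\dots+L_n$ acts on $S^\lambda$ by the scalar $\sum_{x\in\lambda}q^{c(x)}$. Hence $T_ny_\lambda=\varepsilon_\lambda y_\lambda$.

Combining this with (6) gives
$$\sum_{\nu:\,\mu\nearrow\nu}\psi_n(Q_\nu)\,y_\lambda=\psi_n(Q_\mu)\,T_n\,y_\lambda=\varepsilon_\lambda\,\psi_n(Q_\mu)\,y_\lambda .$$
The closure of $\psi_n(Y)y_\lambda$ in the plane is the Hopf link decorated by $Q_\lambda$ and $Y$. Closing both sides therefore gives the recurrence in (4). ∎

## 4. The Schur function side

**Lemma 3.** *The matrix $W(\lambda,\mu)=s_\lambda(F_\emptyset)\,s_\mu(F_\lambda)$ is a Pieri matrix.*

*Proof.* By (1), the coefficient of $t$ in $F_\lambda$ is $\varepsilon_\lambda$. That is, $s_\square(F_\lambda)=\varepsilon_\lambda$, and the recurrence is the Pieri rule evaluated at $F_\lambda$.

For symmetry, set $v=s^{-N}$ with $N\ge\ell(\lambda),\ell(\mu)$. Then
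$$\frac{v^{-k}-v^k}{s^k-s^{-k}}=\sum_{j=1}^Ns^{(N+1-2j)k},\qquad\text{so}\qquad F_\emptyset=\prod_{j=1}^N(1+s^{N+1-2j}t).$$
These factors cancel the denominators of the row product in (2), leaving
$$F_\lambda=\prod_{j=1}^N\big(1+s^{1-N}q^{\lambda_j+N-j}\,t\big).$$
The bialternant formula now gives
$$s_\mu(F_\lambda)=s^{(1-N)|\mu|}\frac{P_{\lambda\mu}}{P_{\lambda\emptyset}},\qquad s_\lambda(F_\emptyset)=s^{(1-N)|\lambda|}\frac{P_{\emptyset\lambda}}{P_{\emptyset\emptyset}}.$$
The denominators are Vandermonde determinants in distinct powers of $q$, so they are nonzero. Transposition shows that $P$ is symmetric in its two indices. Hence
$$W(\lambda,\mu)\big|_{v=s^{-N}}=s^{(1-N)(|\lambda|+|\mu|)}\,P_{\lambda\mu}/P_{\emptyset\emptyset}, \tag{8}$$
and this is symmetric in $\lambda$ and $\mu$. So $W(\lambda,\mu)-W(\mu,\lambda)$ is a Laurent polynomial in $v$ over $\mathbb Q(s)$ with infinitely many roots, and it is zero. ∎

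## 5. Proof of the theorem

By Lemmas 2 and 3, the difference $\langle\lambda,\mu\rangle-W(\lambda,\mu)$ is a Pieri matrix. Its $(\emptyset,\emptyset)$ entry is $1-1=0$, so it vanishes by Lemma 1. This proves (3).

The formula in (b) is now (8). If $\ell(\lambda)>N$, then $s_\lambda(F_\emptyset)$ specialises to $s_\lambda$ in $N$ variables, which is zero. The case $\ell(\mu)>N$ follows by symmetry.

For (a), taking $\mu=\emptyset$ in (3) gives $\langle\lambda\rangle=s_\lambda(F_\emptyset)$, which is nonzero by (8). Since $s_{(1^r)}(F_\lambda)$ is the coefficient of $t^r$ in $F_\lambda$, taking $\mu=(1^r)$ gives $E_\lambda=F_\lambda$. The two displayed formulas in (a) are then (2) and (3). ∎

## 6. The earlier inputs as consequences

Nothing in this section is needed for the theorem.

We have just obtained the value $\langle\lambda\rangle=s_\lambda(F_\emptyset)$ of the decorated unknot. This is the Schur function form of the Ocneanu–Wenzl formula for the weights of the Markov trace [W]. By [Mac, I.3, Example 3], it equals the familiar product
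$$\langle\lambda\rangle=\prod_{x\in\lambda}\frac{v^{-1}s^{c(x)}-vs^{-c(x)}}{s^{h(x)}-s^{-h(x)}},$$
where $h(x)$ is the hook length. Lukac's theorem also follows.

**Corollary (Lukac [L]).** *If $s_\alpha s_\beta=\sum_\nu c_{\alpha\beta}^\nu s_\nu$, then $Q_\alpha Q_\beta=\sum_\nu c_{\alpha\beta}^\nu Q_\nu$.*

*Proof.* The element $\psi_n(Y)$ is central in $H_n$, since the encircling annulus slides past any tangle. It therefore acts on $S^\lambda$ by a scalar $t_\lambda(Y)$, and $t_\lambda:\mathcal C\to K$ is an algebra homomorphism. Closing $\psi_n(Y)y_\lambda$ gives $\langle Q_\lambda,Y\rangle=t_\lambda(Y)\langle\lambda\rangle$. By the theorem, $t_\lambda(Q_\mu)=s_\mu(F_\lambda)$.

It follows that every $t_\lambda$ kills $Z=Q_\alpha Q_\beta-\sum_\nu c^\nu_{\alpha\beta}Q_\nu$. Being the closure of an element of $H_{|\alpha|+|\beta|}$, $Z$ is a finite sum $\sum m_\nu Q_\nu$. So $\sum m_\nu\langle\nu,\lambda\rangle=0$ for all $\lambda$. The rows $\langle\nu,\cdot\rangle$ are nonzero eigenvectors of $U$ with distinct eigenvalues, so every $m_\nu$ is zero. ∎
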